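\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\square$\medskip}
\title{Algebraic entropy singles out the Toda lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider all invertible autonomous semi-discrete equations which
equate a rational differential expression in $u_n$, of order at least
two, to a monomial in its neighbours. The differential order, the
number of times and the length of the recurrence are arbitrary. We
prove that the algebraic entropy vanishes if and only if the equation
is the Toda lattice in one or two times. In every other case the
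entropy is at least a positive constant depending only on the length
of the recurrence.
\end{abstract}

\section{Introduction}

The algebraic entropy of a rational recurrence is the rate of
exponential growth of the degrees of its iterates~\cite{BeVi}. Demskoi
and Viallet~\cite{DeVi} carried this notion over to
differential-difference equations, for which singularity confinement
and slow growth had been used in Refs.~\cite{RGT,TRGO}. They proposed
that vanishing entropy characterises integrability. Their evidence
consists of examples with one time and first order derivatives, where
finitely many degrees are fitted with a rational generating function.
The two-dimensional Toda lattice is mentioned without a calculation.
Later studies of delay equations~\cite{Vi14} and of five-point
lattices~\cite{Gu} rely on similar fits.

On the rigorous side, Ref.~\cite{HaKo} gives necessary conditions for
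slow Nevanlinna growth in some first order delay equations, and
Ref.~\cite{KMNOY} expresses the iterates of the Toda lattice with one
time as determinants. Lattices of Toda type have been classified by
their symmetries~\cite{Ya}, and by their Darboux integrable reductions
and dispersionless limits~\cite{HKS,FHKN}. In these classifications
the differential order and the number of times are fixed in advance.

Here we prove the criterion of Ref.~\cite{DeVi} in a class where
neither is bounded. Section~\ref{sec:def} describes the class and
states the results. In Section~\ref{sec:char} we show, for a larger
class, that vanishing entropy forces the characteristics to be
independent of the solution. In Section~\ref{sec:fact} we factorise
the iterates and obtain an inequality between the degrees of their
factors. In Section~\ref{sec:patterns} we show that it leaves a single
singularity pattern, and in Section~\ref{sec:three} we recover the
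equation from this pattern. Section~\ref{sec:toda} contains the
converse, with the exact weights of the two-dimensional Toda lattice.

Splitting iterates into irreducible factors is an idea of
Refs.~\cite{KMT,Vi15}, and counting degrees along singularity patterns
is Halburd's method~\cite{Ha}. What we add is to differentiate each
factor with respect to the highest derivative it contains. The result,
Ritt's separant~\cite{Ri}, has smaller degree and must be divisible by
many earlier factors. This bounds the entropy from below before the
patterns are known.

\section{Definitions and statements}
\label{sec:def}

Let $\partial_1,\dots,\partial_\nu$ be the derivatives with respect to
the times, and $\partial^\alpha$ their products. Square brackets, as
in $F[u]$, indicate rational dependence on $u$ and finitely many of
its derivatives. All coefficients are complex constants. Consider
\begin{equation}
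\label{general}
u_{n+q}=f(u_{n+q-1},\dots,u_{n+1},[u_n],u_{n-1},\dots,u_{n-p}),
\qquad p,q\ge1,
\end{equation}
where $f$ is rational, has degree one in $u_{n-p}$, and has
differential order $r\ge1$. We put $k=p+q$. Our main concern is the
subclass
\begin{equation}
\label{class}
u_{n+q}=F[u_n]\prod_{-p\le j<q,\ j\ne0}u_{n+j}^{\,c_j},
\qquad c_j\in\mathbb{Z},\quad c_{-p}=\pm1 .
\end{equation}

The initial data are $u_{-p},\dots,u_{q-1}$. These functions and their
derivatives are the {\em variables}, and $K$ is the field of rational
functions in the variables. The recurrence is invertible, so any $k$
consecutive $u_n$ may serve as initial data. The shift $n\to n+1$ is
an automorphism of $K$ commuting with the $\partial_i$.

\medskip
{\bf Definition}~\cite{DeVi}{\bf :} Write the initial data as
$u_j=X_j/X_*$, and give weight one to each $X$ and each of its
derivatives. Let $w_n$ be the common weight of the coprime homogeneous
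coordinates of $[u_{n-p}:\dots:u_{n+q-1}:1]$. The entropy is
$\epsilon=\lim_{n\to\infty}n^{-1}\log w_n$.
\medskip

The degree of $g\in K$ is the larger of the total degrees of its
numerator and denominator. Setting $X_*=1$ shows that
$u_{n-p},\dots,u_{n+q-1}$ have degree at most $w_n$. A differentiation
at most doubles a degree. The shifts $g_n$ of any fixed $g\in K$
therefore satisfy
\begin{equation}
\label{degree}
\deg g_n=O(w_n).
\end{equation}
We call an equation {\em slow} if $\epsilon<(\log2)/(4k)$.

\medskip
{\bf Theorem 1:} {\em If Eq.~(\ref{general}) is slow, its principal
symbol
\[
\sigma_n(\xi)=\sum_{|\alpha|=r}\xi^\alpha\,
\frac{\partial f}{\partial(\partial^\alpha u_n)}\ \in K[\xi]
\]
is proportional to a polynomial $\rho(\xi)$ with constant
coefficients.}

\medskip
{\bf Theorem 2:} {\em For Eq.~(\ref{class}) with $r\ge2$, the
following are equivalent.
\begin{itemize}
\item[(a)] The entropy vanishes.
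\item[(b)] The equation is slow.
\item[(c)] The equation is
\begin{equation}
\label{toda}
u_{n+q}\,u_{n-q}=\gamma\,u_n^2\,(\partial_x\partial_y\log u_n+b)^m,
\end{equation}
where $\gamma\ne0$ and $b$ are constants, $m$ is a nonzero integer,
and $\partial_x,\partial_y$ are nonzero constant linear combinations
of the $\partial_i$, possibly proportional.
\item[(d)] $w_n=O(n^2)$.
\end{itemize}}

Equation~(\ref{toda}) is the integrable Toda lattice~\cite{Mi}. Indeed,
take a quadratic polynomial $\phi$ in the times with
$\partial_x\partial_y\phi=b$. Then $U_n=(\log u_n+\phi)/m$ satisfies
\[
\partial_x\partial_yU_n=\mbox{const}\cdot\exp(U_{n+q}-2U_n+U_{n-q}).
\]
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are immediate. We
prove (b)$\Rightarrow$(c) in
Sections~\ref{sec:fact}--\ref{sec:three}, and (c)$\Rightarrow$(d) in
Section~\ref{sec:toda}.

\medskip
{\bf Remark 1:} As an example, let $P$ be a nonconstant even
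polynomial in Hirota's operators. Then
$\tau_{n+1}\tau_{n-1}=P(D)\,\tau_n\cdot\tau_n$ has vanishing entropy
exactly when $P$ is a product of two linear forms plus a constant. For
$r=1$, Theorem~1 says that a slow equation involves a single
directional derivative. The only members of the class~(\ref{class})
left undecided are thus the first order equations in one time.

\section{Characteristics and entropy}
\label{sec:char}

Give the variable $\partial^\alpha u_i$ the {\em level} $i+q|\alpha|$
if $0\le i<q$, and the level $-1$ if $i<0$. The level of $g\in K$ is
the highest level of a variable on which $g$ depends. If it equals
$i+qd\ge0$, with $0\le i<q$, we put
\[
\sym g=\sum_{|\alpha|=d}\xi^\alpha\,
\frac{\partial g}{\partial(\partial^\alpha u_i)} .
\]
Applying $\partial^\alpha$ raises the level by $q|\alpha|$ and
multiplies the symbol by $\xi^\alpha$. Write $n=i+jq\ge0$ with
$0\le i<q$. By induction, $u_n$ has level $\lambda_n=i+rjq$, which
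increases strictly with $n$, and
\begin{equation}
\label{symrec}
\sym u_{n+q}=\sigma_n\,\sym u_n .
\end{equation}

{\bf Proof of Theorem 1:} Suppose that the ratio $g$ of two
coefficients of $\sigma_0$ is not constant, and let
$d_n=\deg g_n\ge1$. For a nonzero $P\in K[\xi]$, rescale its
coefficients to coprime polynomials and let $\hgt P$ be the largest of
their degrees. By Gauss's lemma, $\hgt(PQ)=\hgt P+\hgt Q$. From the
definitions,
\[
\hgt\sigma_n\ge d_n,\qquad \hgt(\sym g_n)\le2d_n .
\]

The arguments of $g_n$ are among those of $f$. For $n\ge p$, the
levels of the $u_{n+j}$ with $j\ne0$, and the $r+1$ levels of $u_n$
and its derivatives, are all different. By the chain rule,
$\sym g_n$ is therefore a multiple in $K[\xi]$ of $\sym u_{n+j}$, for
some $j$ with $-p\le j<q$. For large $n$, Eq.~(\ref{symrec}) shows
that it is divisible by
$\sigma_{n+j-q}\,\sigma_{n+j-2q}\,\sigma_{n+j-3q}\,\sigma_{n+j-4q}$.
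Hence
\[
d_n\ge2\min(d_{n-1},\dots,d_{n-4k}),
\]
and Eq.~(\ref{degree}) gives $\epsilon\ge(\log2)/(4k)$. \eop

{\bf Remark 2:} Symbols also detect independence. Let $T$ be an
irreducible polynomial, and let $g$ be regular along $T$, with
$\sym g\not\equiv0$ modulo $T$. Then the derivatives of $g$ whose
level exceeds that of $T$ are algebraically independent modulo $T$,
even over the variables of level at most that of $T$. Indeed, their
Jacobian matrix with respect to the remaining variables is block
triangular. Each diagonal block is multiplication by $\sym g$, which
is injective.

\section{Factorisation of the iterates}
\label{sec:fact}

From now on we consider Eq.~(\ref{class}), with $r\ge2$ and with a
symbol proportional to some $\rho\in\C[\xi]$.

Put $\ell_\alpha=\partial^\alpha\log u$, with the convention
$\partial/\partial\ell_0=u\,\partial/\partial u$. In the factorial
ring $\C[u^{\pm1},\ell_\alpha:\alpha\ne0]$ we decompose
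\[
F=\gamma\,u^{c_0}\prod_EE^{\,m_E},\qquad
m_E\in\mathbb{Z}\setminus\{0\}.
\]
We call the primes $E$ the {\em factors}, and those of order $r$ the
{\em top factors}. For $E$ of order $d$, let
$E'=\partial E/\partial\ell_{(d,0,\dots,0)}$. A linear change of the
times does not affect degrees. We may thus assume that all $E'$ are
nonzero and that $\rho(1,0,\dots,0)=1$. Then
\begin{equation}
\label{defS}
\sum_{|\alpha|=r}\xi^\alpha\frac{\partial\log F}{\partial\ell_\alpha}
=S\,\rho(\xi),\qquad S=\sum_{G\ \rm top}m_G\frac{G'}{G}.
\end{equation}
The function $S$ has a simple pole along each top factor. Write
$S_n=S[u_n]$. For $n=i+jq$ as above, let $y_n=\partial_1^{rj}u_i$.
Equation~(\ref{symrec}) becomes
\begin{equation}
\label{defPi}
\sym u_n=u_n\Pi_n\,\rho^j,\qquad
\Pi_n=\frac{\partial\log u_n}{\partial y_n}
=u_i^{-1}S_iS_{i+q}\cdots S_{n-q}.
\end{equation}

Let $R_n$ be the ring generated by
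$u_{n-p}^{\pm1},\dots,u_{n+q-1}^{\pm1}$ and their derivatives. By
Eq.~(\ref{class}), $R_n$ and $R_{n+1}$ coincide once all the $E[u_n]$
are inverted. Let $v_n^E$ be the valuation of $K$ attached to the
prime $E[u_n]$ of $R_n$. We say that $u_l$ is {\em generic} for a
valuation if every nonzero rational function of $u_l$ and its
derivatives is a unit.

\medskip
{\bf Lemma 1:} {\em Let $E$ be a factor and $n\ge0$.
\begin{itemize}
\item[(i)] Every $u_l$ with $l<n$ is generic for $v_n^E$.
\item[(ii)] The valuation $v_n^E$ is attached to a prime of $R_0$,
which we represent by an irreducible polynomial $T_n^E$. These primes
are pairwise distinct.
\item[(iii)] Up to units of $R_0$, both $u_n$ and $E[u_n]/T_n^E$ are
products of integer powers of primes $T_l^{E_1}$ with $l\le n-q$.
\end{itemize}}

{\bf Proof:} We first claim that, along a prime of $R_0$ involving only
$u_{-1}$, every $u_n$ with $n\ge0$ is generic. If this holds for the
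earlier indices, then $u_n$ and $\Pi_n$ are units, and Remark~2 gives
the claim for $u_n$.

Suppose now that $u_{l+1},\dots,u_{n-1}$ are generic for $v_n^E$.
Descending from $R_n$ one step at a time, we see that $v_n^E$ is
attached to a prime of $R_{l+1}$. If $u_l$ were not generic, this
prime would involve only $u_l$. The shifted claim would then make
$u_n$ generic, whereas $E[u_n]$ vanishes. This proves (i) and the
existence of $T_n^E$. Distinctness follows from (i).

Finally, put $n'=\max(0,n-q+1)$. Ascending from $R_0$, every prime
other than the $T_l^{E_1}$ with $l<n'$ defines a prime of $R_{n'}$. In
that ring $u_n$ is a unit and $E[u_n]$ is prime. This gives (iii).
\eop

Since $T_l^{E_1}$ divides the numerator of $E_1[u_l]$, the primes in
(iii) have level at most $\lambda_n$. Suppose that $E$ has order
$d\ge1$, and let $y=\partial_1^dy_n$. Then $T_n^E$ is the only prime
in $E[u_n]$ which involves $y$, and the chain rule gives
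\begin{equation}
\label{separant}
\frac1{T_n^E}\,\frac{\partial T_n^E}{\partial y}
=\Pi_n\,\frac{E'[u_n]}{E[u_n]} .
\end{equation}
Every zero of the right hand side is thus a factor of the nonzero
polynomial $\partial T_n^E/\partial y$, whose degree is less than
$Z_n^E=\deg T_n^E$.

For a top factor $G$, put $\pi_l^G=v_0^G(\Pi_l)$. Lemma~1(i) and
Eq.~(\ref{defPi}) give $v_n^G(\Pi_{n+l})=\pi_l^G$ for all $n\ge0$.
Moreover
\begin{equation}
\label{pi}
\pi_l^G=0\quad(0\le l<q),\qquad \pi_q^G=-1,\qquad
\pi_l^G\ge0\quad(l>q).
\end{equation}
The last inequality holds because $G[u_0]$ does not involve $y_l$ when
$l>q$.

Multiply Eq.~(\ref{separant}) by $m_G$ and sum over the top factors.
The right hand side becomes $\Pi_{n+q}$. Hence
$\Pi_{n+q}\prod_GT_n^G$ is a nonzero polynomial of degree less than
$\sum_GZ_n^G$. Counting its factors, we obtain
\begin{equation}
\label{ineq}
\sum_GZ_n^G>\sum_G\ \sum_{q<l\le n+q}\pi_l^G\,Z_{n+q-l}^G .
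\end{equation}

If the equation is slow, we can fix a number $s$ with
\begin{equation}
\label{defs}
0<s<e^{-\epsilon}\le1,\qquad s^{4k}>1/2 .
\end{equation}
The generating functions $Z^E(s)=\sum_nZ_n^Es^n$ then converge, by
Eq.~(\ref{degree}). Multiplying Eq.~(\ref{ineq}) by $s^n$ and summing,
we find a top factor with $\sum_{l>q}\pi_l^Gs^{l-q}<1$. For this
factor
\begin{equation}
\label{short}
\sum_{q<l\le q+4k}\pi_l^G\le1 .
\end{equation}
We call a top factor {\em short} if it satisfies Eq.~(\ref{short}).
Thus {\em every slow equation has a short factor}.

\section{Singularity patterns}
\label{sec:patterns}

Fix a top factor $G$. Write $m=m_G$, $v=v_0^G$, $\pi_l=\pi_l^G$ and
$a_l=v(u_l)$. Then $a_l=0$ for $l<q$, $a_q=m$, and
\begin{equation}
\label{rec}
a_{l+q}=v(F[u_l])+\sum_{j\ne0}c_j\,a_{l+j},\qquad
\pi_{l+q}=\pi_l+v(S_l).
\end{equation}
Since $F$ is arbitrary, we cannot compute this pattern directly. We
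will control it through the linearised equation.

\subsection{Free sites}

Let $\cO$ be the valuation ring of $v$. Put $z=G[u_0]$ and
$\eta=(\partial_1z,\dots,\partial_\nu z)$. By Remark~2, $\eta_1$ and
$\rho(\eta)$ are units. For $g\in\cO$ and $\kappa\in\mathbb{Z}$,
\begin{equation}
\label{leading}
\partial^\alpha(gz^\kappa)\equiv
(\kappa)_{|\alpha|}\,\eta^\alpha g\,z^{\kappa-|\alpha|}
\pmod{z^{\kappa-|\alpha|+1}},
\end{equation}
where $(\kappa)_d=\kappa(\kappa-1)\cdots(\kappa-d+1)$.

We say that a differential operator $\cM$ {\em lowers by $d$} if, for
each $\kappa\ge d$, there is a unit $e_\kappa$ such that
$\cM(gz^\kappa)\equiv e_\kappa g\,z^{\kappa-d}$ modulo
$z^{\kappa-d+1}$ for all $g\in\cO$. By successive approximation,
$\cM(z^d\cO)$ is then $z$-adically dense in $\cO$. The numbers $d$ add
under composition. An operator of order $d$ with coefficients in $\cO$
lowers by $d$ if its principal symbol at $\eta$ is a unit.

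A {\em variation} is a derivation $\delta$ of $K$ over $\C$ which
commutes with the $\partial_i$ and satisfies $\delta\log g\in\cO$ for
all $g\ne0$. Any choice of $\delta u_j\in\cO$ on the initial data
defines a variation, provided $\delta z\in z\cO$. Variations satisfy
\begin{equation}
\label{linear}
\delta\log u_{l+q}=\cL_l\,\delta\log u_l
+\sum_{j\ne0}c_j\,\delta\log u_{l+j},\qquad
\cL_l=\sum_\alpha
\frac{\partial\log F}{\partial\ell_\alpha}[u_l]\;\partial^\alpha .
\end{equation}
The principal symbol of $\cL_l$ is $S_l\,\rho$.

\medskip
{\bf Definition:} The site $l$ is {\em free} if the values of
$\delta\log u_l$, over all variations, are dense in $\cO$.

\medskip
{\bf Lemma 2:} {\em The sites $1,\dots,q$ are free, and so is every
site $l>q$ with $\pi_l=0$. At a free site, $\cL_l$ has coefficients in
$\cO$, and the following hold.
\begin{itemize}
\item[(i)] If $a_l=0$, then $u_l$ is generic. In particular $F[u_l]$
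and $S_l$ are units, and $\cL_l$ lowers by $r$.
\item[(ii)] If $a_l\ne0$, then $v(S_l)\ge1$. If moreover $v(S_l)=1$,
then $\cL_l$ lowers by $r-1$.
\end{itemize}}

{\bf Proof:} Take $\delta u_0=0$. Since $c_{-p}=\pm1$, the other
$\delta\log u_j$ with $1-p\le j\le q$ can be prescribed arbitrarily in
$\cO$. So $1,\dots,q$ are free.

Let $l=i+jq>q$, with $0\le i<q$ and $\pi_l=0$. Write $u_l=z^{a_l}g$,
and vary only $u_i$. Then $\delta\log g=\cM\,\delta u_i$, where $\cM$
has coefficients in $\cO$, order $rj$ and principal symbol
$\Pi_l\rho^j$. Thus $\cM$ lowers by $rj$. If $i\ne0$, then
$\delta z=0$. If $i=0$, then $j\ge2$, and
$\delta u_0\in z^{\kappa+rj}\cO$ implies
\[
\delta\log z\in z^{\kappa+rj-r-1}\cO\subset z^{\kappa+1}\cO .
\]
In both cases $\delta\log z$ does not affect the leading term, and $l$
is free.

Now let $l$ be free, and let $E[u]$ be any nonzero function. The
operator obtained by replacing $F$ with $E$ in $\cL_l$ sends
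$\delta\log u_l$ to $\delta\log E[u_l]\in\cO$. By density, it
preserves $\cO$. Apply it to a derivative of $u_{-p}$ of order higher
than any occurring in its coefficients. The result lies in $\cO$ only
if each coefficient does, so
\begin{equation}
\label{regular}
\frac{\partial\log E}{\partial\ell_\alpha}[u_l]\in\cO
\qquad\mbox{for all }\alpha .
\end{equation}

Suppose $a_l=0$. If a nonzero polynomial in $u$ and the $\ell_\alpha$
vanished at $u_l$ modulo $z$, so would its partial derivatives, by
Eq.~(\ref{regular}). This is impossible for such a polynomial of least
degree, which proves (i).

Suppose $a_l\ne0$. Then $\partial_1\log u_l$ is a unit times $z^{-1}$.
Its image under $\cL_l$ is $\partial_1\log F[u_l]$, which has at most
a simple pole. By Eq.~(\ref{leading}), the absence of a pole of order
$r+1$ means that $v(S_l)\ge1$. It follows that
\[
\cL_l(gz^\kappa)\equiv
(\kappa)_{r-1}\big((\kappa-r+1)\,e+\tilde e\big)\,g\,z^{\kappa-r+1}
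\pmod{z^{\kappa-r+2}},
\]
where $e=\rho(\eta)S_l/z$, and $\tilde e\in\cO$ does not depend on
$\kappa$ or $g$. Since $r\ge2$, the pole of order $r$ must also be
absent for $\kappa=-1$. Hence $\tilde e\equiv re$, and the coefficient
is $(\kappa)_{r-1}(\kappa+1)\,e$. This proves (ii). \eop

\subsection{Short factors}

{\bf Lemma 3:} {\em If $G$ is short, then $p=q$, and $c_j=0$ for
$j\ne0,-q$. Moreover}
\[
a_{2q}=a_{3q}=0,\qquad v(S_q)=2,\qquad \pi_{2q}=1,\qquad
v(S_{2q})=-1 .
\]

{\bf Proof:} By Eqs.~(\ref{pi}) and~(\ref{short}),
$v(S_q)=\pi_{2q}+1$ equals $1$ or $2$.

Suppose first that $v(S_q)=1$. Let $l_1$ be the least index $l>q$ with
$a_l\ne0$, or infinity if there is none. Lemma~2 shows by induction
that all sites $1\le l<l_1+q$ are free, with $\pi_l=0$ for $l\ne q$.
It also shows that $u_l$ is generic for $1\le l<l_1$, $l\ne q$. We
have $l_1\le q+k$, since otherwise Eq.~(\ref{rec}) at $l=k$ would give
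$a_{q+k}=\pm m$.

Put $N=l_1+q$. Lemma~2(ii) gives $\pi_N=v(S_{l_1})\ge1$. Since $G$ is
short, $\pi_N=1$ and $\pi_{N+q}=0$, so $v(S_N)=-1$. We will show that
$N$ is free, in contradiction with Lemma~2.

Write $N=i+Mq$ with $1\le i\le q$. Take $\delta\log u_j=0$ for
$1-p\le j\le q$, $j\ne i$. By Eq.~(\ref{linear}),
$\delta\log u_N=\cM\,\delta\log u_i$, where $\cM$ is a sum over
increasing paths from $i$ to $N$. A step $l\to l+q$ contributes
$\cL_l$, and a step of length $q-j$ contributes the constant $c_j$.
All these operators have coefficients in $\cO$. We compare the
straight path $\cL_{N-q}\cdots\cL_{i+q}\cL_i$ with the others.
\begin{itemize}
\item If $i<q$, the straight path contains $\cL_{l_1}$ but not
$\cL_q$, so it lowers by $rM-1$. The other paths have order at most
$r(M-1)<rM-1$.
\item If $i=q$, it contains both, so it lowers by $rM-2$. In this case
$l_1\ge2q$, and Eq.~(\ref{rec}) at $l=q-j$ gives $c_j=0$ for $j>0$.
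Every constant step is then longer than $q$, and the other paths have
order at most $r(M-2)<rM-2$.
\end{itemize}
In both cases $\cM$ lowers by the same amount as the straight path.
Hence $N$ is free, which is the contradiction we wanted.

Therefore $v(S_q)=2$ and $\pi_{2q}=1$, and all other $\pi_l$ with
$q<l\le q+4k$ vanish. In particular $v(S_{2q})=-1$. Every site
$1\le l\le4k$ other than $q$ and $2q$ is free, with $v(S_l)=0$. By
Lemma~2, $a_l=0$ and $F[u_l]$ is a unit at these sites.
Equation~(\ref{rec}) at $l=2q+p$ now gives $a_{2q}=0$. At $l=q-j$ it
gives $c_jm=0$ for $j\ne0,-q$. Since $c_{-p}\ne0$, we have $p=q$. \eop

\section{Three-point equations}
\label{sec:three}

Let the equation be slow, and let $G$ be a short factor. By Lemma~3
the equation reads
\[
u_{n+q}=F[u_n]\,u_{n-q}^{\,c},\qquad c=\pm1 .
\]
Since $u_{2q}$ is a unit and $S_{2q}$ has a pole, some top factor $H$
satisfies $H[u_{2q}]\equiv0$ modulo $z$. We first use this confinement
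condition to find the form of $G$.

\subsection{The form of a short factor}

The $r$-jets of nonvanishing functions form a commutative group $J$
under multiplication. In the coordinates $u$ and $\ell_\alpha$,
$1\le|\alpha|\le r$, it is a product $\C^*\times\C^\mu$. Let $V_G$ and
$V_H$ be the irreducible hypersurfaces of $J$ defined by $G$ and $H$,
and let $V_G^c$ be the image of $V_G$ under $\zeta\mapsto\zeta^c$.

Write $u_q=z^mg$. The unit $g$ is $u_{-q}^{\,c}$ times a function of
$u_0$ and its derivatives. Together with Remark~2, this shows that the
residues of the $\partial^\alpha z$ ($\alpha\ne0$) and of all
$\partial^\alpha g$ are algebraically independent over the residue of
the $r$-jet of $u_0$. We may thus treat $z$ and $g$ as independent
arbitrary functions, with $v$ the order in $z$.

The function $\Phi=F[z^mg]=u_{2q}u_0^{-c}$ is a unit. The residue of
its $r$-jet is the generic point of an irreducible subvariety
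$W\subset J$. The residue of the $r$-jet of $u_0$ is the generic point
of $V_G$, and the two are independent. The confinement condition
therefore gives $V_G^c\,W\subset V_H$. Comparing dimensions,
\begin{equation}
\label{coset}
V_G^c\,\zeta=V_H\qquad\mbox{for all }\zeta\in W .
\end{equation}

{\bf Lemma 4:} {\em $W$ is a hypersurface.}

\medskip
{\bf Proof:} The codimension of $W$ is the dimension of the space of
linear relations
\[
\sum_{|\alpha|\le r}h_\alpha\;
{\rm d}\big(\partial^\alpha\log\Phi\,|_{z=0}\big)=0 .
\]
For a nonzero relation, let $h(\xi)$ be the top homogeneous part of
$\sum h_\alpha\xi^\alpha$.

One relation has $h=\rho$. Indeed, comparing poles in
Eq.~(\ref{defS}) shows that
$\sum_{|\alpha|=r}\xi^\alpha\,\partial H/\partial\ell_\alpha=H'\rho$
on $V_H$. By Eq.~(\ref{coset}), we can choose $\zeta_0\in V_G^c$ such
that $H'$ does not vanish identically on $\zeta_0W$. Differentiating
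$H(\zeta_0\zeta)=0$ along $W$ gives the relation.

The linearisation of $\log\Phi$ with respect to $z$ is
$\cM=m\,\cL_q\circ z^{-1}$. Its coefficients lie in $\cO$, because
$\Phi$ is a unit. Since $v(S_q)=2$, its principal symbol is $ez\rho$
with $e$ a unit. Let $\theta(\xi)$ be the symbol of its terms of order
$r-1$, and put $D=\sum_i\eta_i\,\partial/\partial\xi_i$. Modulo $z$,
the operator $\partial^\alpha\circ\cM$ has order at most
$|\alpha|+r-1$. Its symbol in that order is
$e\rho\,D\xi^\alpha+\theta\,\xi^\alpha$.

In any nonzero relation, collect the coefficients of the
${\rm d}(\partial^\beta z)$ with $|\beta|=\deg h+r-1\ge1$. We get
\[
e\rho\,Dh+\theta h=0 .
\]
The case $h=\rho$ gives $\theta=-eD\rho$, so $D(h/\rho)=0$ for every
relation. Thus $h/\rho$ is constant on lines parallel to $\eta$. Let
$\xi$ go to infinity along such a line. Since $\rho(\eta)\ne0$, the
limit is $0$ if $\deg h<r$, and $h(\eta)/\rho(\eta)$ if $\deg h=r$.
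Every nonzero relation therefore has top part proportional to $\rho$,
and the space of relations has dimension one. \eop

By Eq.~(\ref{coset}), the stabiliser of $V_H$ in $J$ contains a
translate of $W$. Its identity component $\Gamma$ thus has codimension
one, and both $V_H$ and $V_G$ are cosets of $\Gamma$. A connected
algebraic subgroup of codimension one in $\C^*\times\C^\mu$ is either
$\{1\}\times\C^\mu$ or the product of $\C^*$ with a hyperplane. The
first is excluded because $G$ involves derivatives. Up to units,
\begin{equation}
\label{linearG}
G=L\log u+b,\qquad H=L\log u+\tilde b,
\end{equation}
where $L$ is a linear differential operator of order $r$, with
constant coefficients and no constant term.

\subsection{The order and the other factors}

Let $E$ be $G$ or $H$, so that $E'$ is a nonzero constant. Let $E_1$
be any factor. Along $T_{n-q}^{E_1}$ the function $u_n$ has a zero or
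a pole. By Remark~2 and Eq.~(\ref{linearG}), $E[u_n]$ then has a pole
of order exactly $r$, while $\Pi_n$ has at most a simple pole. The
right hand side of Eq.~(\ref{separant}) thus vanishes to order at
least $r-1$. With $s$ as in Eq.~(\ref{defs}), this gives
\begin{equation}
\label{first}
Z^E(s)\ge(r-1)\,s^q\sum_{E_1}Z^{E_1}(s),\qquad E\in\{G,H\}.
\end{equation}
Since $s^q>1/2$, the case $E=G$ forces $r=2$.

Suppose that $E\ne G$ is another factor of positive order. We claim
that
\begin{equation}
\label{second}
Z^E(s)\ge s^{2q}Z^G(s).
\end{equation}
For $E=H$ this follows from Eq.~(\ref{first}). Otherwise, consider
Eq.~(\ref{separant}) along $T_{n-2q}^G$. By Eq.~(\ref{coset}), the
$r$-jet of $u_n$ reduces there to the generic point of $V_H$. So
$E[u_n]$ is a unit and $E'[u_n]$ is regular. On the other hand $\Pi_n$
vanishes, because $\pi_{2q}=1$. This proves Eq.~(\ref{second}).
Substituting it in Eq.~(\ref{first}) for $G$ gives $1\ge s^q+s^{3q}$,
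against Eq.~(\ref{defs}). Hence $G=H$ is the only factor of positive
order.

A factor of order zero can be normalised as $E=u-a$ if $m>0$, and as
$E=1-a/u$ if $m<0$, with $a\ne0$. Among the primes of Lemma~1(iii),
only $T_{n-q}^G$ involves $y_n$, and $E[u_n]$ is a unit along it. So
Eq.~(\ref{separant}) holds for $n\ge q$ with $y=y_n$. We obtain
Eq.~(\ref{second}) and the same contradiction.

We are left with $F=\gamma u^{c_0}G^m$, and $S$ is a constant multiple
of $1/G$. Lemma~3 gives $v(G[u_q])=-2$ and $v(G[u_{2q}])=1$. By
Eq.~(\ref{rec}), $a_{2q}=0$ means $c_0=2$, and $a_{3q}=0$ means
$c=-1$. The equation is therefore
\begin{equation}
\label{almost}
u_{n+q}\,u_{n-q}=\gamma\,u_n^2\,(L\log u_n+b)^m,
\end{equation}
with $L$ of order two.

\subsection{The number of times}
\label{sec:times}

It remains to decide when Eq.~(\ref{almost}) satisfies
$G[u_{2q}]\equiv0$ modulo $z$. After a linear change of the times,
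$L=\partial_1^2+\dots+\partial_d^2+C$, where $d\ge1$ and $C$ is a
constant vector field.

Adjoin an $m$-th root of the unit $g$, and write $u_q=\psi^m$ with
$\psi=zg^{1/m}$. The derivatives of $\psi$ have independent residues.
Let $\nabla\psi$ and $\Psi$ be the gradient and the Hessian of $\psi$
in the first $d$ times. Put $\omega=\nabla\psi\cdot\nabla\psi$ and
$\beta=b/m$. Equation~(\ref{almost}) gives
\[
G[u_{2q}]+G[u_0]=m\,(L\log P+2\beta),\qquad
P=\psi\,L\psi-\omega+\beta\psi^2 .
\]
Modulo $\psi$ we have
\[
P\equiv-\omega,\qquad
\nabla P\equiv(L\psi)\,\nabla\psi-2\Psi\nabla\psi,\qquad
LP\equiv(L\psi)^2-2\tr(\Psi^2)+2\beta\omega .
\]
Let $Q=I-\nabla\psi\,\nabla\psi^{T}/\omega$, a projection of rank
$d-1$, and let $B=Q\Psi Q$. Substituting in
$L\log P=LP/P-\nabla P\cdot\nabla P/P^2$, we find
\begin{equation}
\label{curvature}
L\log P+2\beta\equiv
-\frac2\omega\Big[(C\psi+\tr B)^2-\tr(B^2)\Big].
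\end{equation}

Suppose that the bracket vanishes identically. Taking $\Psi=0$ gives
$C=0$. Taking $\Psi=I$ then gives $(d-1)^2=d-1$, so $d\le2$.
Conversely, if $C=0$ and $d\le2$, then $B$ has rank at most one and
the bracket vanishes. Confinement thus holds exactly when
$L=\partial_x\partial_y$. This completes the proof of
(b)$\Rightarrow$(c).

\medskip
{\bf Remark 3:} For $C=0$, the bracket in Eq.~(\ref{curvature}) is
proportional to the scalar curvature of the hypersurface $\psi=0$. A
curvature obstruction of this kind was found by Weiss in the
Painlev\'e analysis of the higher dimensional sine-Gordon
equation~\cite{We}.

\section{The Toda lattice}
\label{sec:toda}

Equation~(\ref{toda}) consists of $q$ interlaced copies of the
equation with $q=1$, and its weights are at most the sum of theirs. We
may therefore take $q=1$. The only factor is
$G=\partial_x\partial_y\log u+b$. Lemmas~1 and~2 apply, since their
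proofs do not use slowness.

The pattern starts with $a_1=m$ and $v(G[u_1])=-2$, so $a_2=0$ and
$\pi_2=1$. By Section~\ref{sec:times}, $v(G[u_2])\ge1$. By
Eq.~(\ref{pi}), $\pi_3=1-v(G[u_2])\ge0$. Hence $v(G[u_2])=1$ and
$a_3=\pi_3=0$. Lemma~2(i) now gives $a_l=\pi_l=0$ for all $l\ge3$, by
induction. By Lemma~1(iii),
\begin{equation}
\label{laurent}
u_{n+1}=(T_n^G)^m\times
\mbox{(a Laurent monomial in $u_{-1}$ and $u_0$)}.
\end{equation}
For one time, this Laurent property also follows from the determinant
formula of Ref.~\cite{KMNOY}.

Pass to the homogeneous coordinates $X_{-1},X_0,X_*$, and let $o_n$ be
the order of $u_n$ along one of them. Then
\[
o_{n+1}-2o_n+o_{n-1}=m\,{\rm ord}\,G[u_n].
\]
The order of $G[u_n]$ is $-2$ if $o_n\ne0$, and is nonnegative
otherwise. Hence $o_n/m\ge-n^2-O(n)$. By Eq.~(\ref{laurent}), the
denominator of $u_n$ if $m>0$, or its numerator if $m<0$, is a
monomial in the three coordinates, and we have just bounded its weight
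by $O(n^2)$. Numerator and denominator have the same weight, so
$w_n=O(n^2)$. This proves (c)$\Rightarrow$(d), and with it Theorem~2.

For $m=1$, which includes the equation mentioned in Ref.~\cite{DeVi},
we can calculate the weights exactly. Along $X_{-1}=0$ the function
$G[u_0]$ is a unit. Along $X_0=0$ we have $o_1=0$, and $G[u_1]$ is a
unit because it is $-\partial_x\partial_y\log u_{-1}$ plus a regular
function of $u_0$ and its derivatives. For $n\ge1$ the recurrence then
gives
\[
\begin{array}{c|c|c}
\mbox{coordinate}&(o_{-1},o_0)&-o_n\\ \hline
X_{-1}&(1,0)&n^2\\
X_0&(0,1)&(n-1)^2\\
X_*&(-1,-1)&n^2+n+1
\end{array}
\]
The denominator of $u_{n-1}$ divides that of $u_n$, so $w_n$ is the
sum of the last column:
\[
w_n=3n^2-n+2\quad(n\ge1),\qquad \{w_n\}=1,4,12,26,46,72,\dots
\]

\section{Conclusion}

For the equations~(\ref{class}) of differential order at least two,
vanishing entropy selects the Toda lattice and nothing else. The three
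points, the second order derivatives and the limit of two times all
follow from the growth of the degrees. There is no intermediate
behaviour: either the weights grow at most quadratically, or the
entropy is at least $(\log2)/(4k)$.

Several questions lie outside these results.
\begin{itemize}
\item We have not classified first order equations with one time.
Lemma~2(ii) uses $r\ge2$, and longer patterns do occur for lattices of
Volterra type.
\item Theorem~1 applies to every equation~(\ref{general}), but
Theorem~2 needs the monomial form. A natural next class is
$\sum_jc_ju_{n+j}=F[u_n]$, which contains other forms of the Toda
lattice.
\item We have not allowed the coefficients to depend on the times or
on $n$.
\item The constant $(\log2)/(4k)$ was chosen for simplicity. We have
not determined the smallest positive entropy in the class.
\end{itemize}

\end{document}
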